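\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cofib}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\am}{amp}
\DeclareMathOperator{\ghdim}{gh.dim.}
\DeclareMathOperator{\gldim}{gl.dim.}
\DeclareMathOperator{\pdim}{proj.dim.}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title[The global dimensions of $KO$, $ko$ and $\tmf$]{The global dimensions of real $K$-theory and topological modular forms}
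\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the ring spectra $KO$, $ko$ and $\tmf$ have global dimensions $2$, $4$ and $10$, and that these are also their ghost dimensions. The first two values settle a problem of Hovey and Lockridge. The main tool is a bound on composites of ghosts in terms of a multiplicative filtration of the ring spectrum. We also answer their question about Noetherian ring spectra, by constructing one whose ghost dimension is smaller than its global dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an $S$-algebra, with derived category $\cat{D}(E)$. A \textbf{ghost} is a map in $\cat{D}(E)$ that is zero on homotopy groups. The \textbf{projective dimension} $\pdim X$ of a module $X$ is the greatest length of a nonzero composite of ghosts starting at $X$. By a theorem of Christensen~\cite[Theorem~3.5]{christensen}, it is at most $n$ exactly when $X$ is a retract of a module built from $n+1$ free layers. The supremum of $\pdim X$ over all $X$ is the \textbf{global dimension} $\gldim E$, and the supremum over compact $X$ is the \textbf{ghost dimension} $\ghdim E$. Hovey and Lockridge showed that for an ordinary ring these are the right global dimension and the weak dimension; see~\cite{hl-weak}, where they also point out how badly the theory lacks examples.

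They took up the examples in~\cite{hl-dim}. When $E$ is commutative and $E_*$ is Noetherian of finite global dimension, both invariants equal the global dimension of $E_*$. The new phenomenon is that $E$ can have finite dimension while $E_*$ does not, and the basic instances are real $K$-theory and topological modular forms. At the prime $2$, Hovey and Lockridge proved that $\gldim KO$ is $2$ or $3$ and that $\gldim ko$ is $4$ or $5$. White~\cite[Section~3]{white} describes a later unsuccessful attempt to close these gaps. For $\tmf$, Hovey and Lockridge proved finiteness at the prime $3$. Their argument applies at $2$ as well in view of~\cite{mathew}, but it does not determine the dimension at either prime.

In this paper we compute all three dimensions:
\[
\gldim KO=2,\qquad \gldim ko=4,\qquad \gldim \tmf=10.
\]
These values hold both integrally and at the prime $2$, and at the prime $3$ we have $\gldim\tmf_{(3)}=8$. In each case the ghost dimension is the same. Thus every $\tmf$-module is a retract of one built from eleven free layers, and ten layers do not suffice for $H\F_2$. Equivalently, the $E_\infty$-term of the universal coefficient spectral sequence over $\tmf$ always vanishes above filtration $10$, and this line is sharp. We also see that inverting the Bott element of $ko$ lowers the dimension by two; compare~\cite[Conjecture~3.1]{white}.

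The agreement of the two dimensions in these examples is not automatic. For a Noetherian ring, weak and global dimension coincide, and Hovey and Lockridge ask in the introduction of~\cite{hl-dim} whether $\ghdim E=\gldim E$ whenever $E_*$ is right Noetherian. We show that the answer is no. There is a differential graded algebra whose homology is left and right Noetherian, whose ghost dimension is $4$, and whose global dimension is $5$.

Our starting point is that any multiplicative filtration of $E$ whose $w$th stage is $w$-connective gives a bound on $\gldim E$, namely the homological dimension of the associated graded ring spectrum. The Whitehead filtration gives the known bound by the global dimension of $E_*$. The trivial filtration gives a version of the Postnikov tower argument that Olander used for regular schemes~\cite{olander}. Between these lies the even filtration of~\cite{gikr,hrw}, and this gives the sharp bound for $ko$ and, after a reindexing, for $\tmf[1/2]$. The underlying device, that a short exact sequence of homotopy groups becomes a cofiber sequence of filtered objects, is familiar from Pstr\k{a}gowski's synthetic spectra~\cite{pstragowski}.

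For $\tmf$ itself the even filtration only gives $13$. Most of our work goes into removing three more layers. We use that $ko$ is self-dual over $\tmf$, a Gorenstein property in the sense of~\cite{dgi}, to improve a filtered model of the diagonal bimodule. The improvements are modeled on Langton's elementary modifications of families of sheaves~\cite{langton}. The periodic theory $KO$ requires a separate and more elementary argument, which refines the resolutions of Bousfield~\cite{bousfield} used in~\cite{hl-dim}. We do not determine the dimension of the periodic theory $\mathit{TMF}$; as it is a localization of $\tmf$, its dimension is at most $10$.

Modules are right modules. We work in stable $\infty$-categories, commutative means $E_\infty$, and tensor products are derived unless they occur in an explicit chain complex. We will use without comment that localizing $E$ at a set of primes cannot raise its global dimension, since the modules over the localization form a full subcategory of $\cat{D}(E)$ with the same ghosts.

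\section{Ghosts and filtrations}\label{sec-filt}

A \textbf{filtered spectrum} $X$ is a sequence $\dotsb\to X^{w+1}\to X^w\to\dotsb$ indexed by $w\in\Z$, and a \textbf{graded spectrum} is a family $(X^w)_{w\in\Z}$. Both categories are symmetric monoidal under Day convolution. So are the functors $\colim$ and $\gr$, where $(\gr X)^w=X^w/X^{w+1}$. The right adjoint $i_*$ of $\gr$ gives a graded spectrum the zero structure maps. See~\cite[Section~3]{lurie} for this formalism.

For a filtered or graded spectrum we put
\[
\pi_h^wX=\pi_{h+w}(X^w).
\]
We call $h$ the \textbf{degree}, $w$ the \textbf{weight}, $h+w$ the \textbf{stem}, and $h-w$ the \textbf{Chow degree}. We call $X$ \textbf{connective} if its homotopy lies in degrees $\geq0$, and \textbf{discrete} if its homotopy lies in degree $0$. Truncations of graded objects are taken with respect to the degree. Discrete graded spectra form the ordinary category of graded abelian groups.

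The twist $X(j)$ is defined by $X(j)^w=\Sigma^jX^{w-j}$. It preserves degrees, raises weights by $j$, and lowers Chow degrees by $j$. The structure maps of a filtered spectrum give a cofiber sequence
\begin{equation}\label{eq-tau}
\Sigma X(-1)\xrightarrow{\tau}X\to i_*\gr X.
\end{equation}

For a spectrum $X$, let $\nu X$ be its Whitehead filtration, $(\nu X)^w=\tau_{\geq w}X$. This is the connective cover of the constant filtration, so $\nu$ is lax symmetric monoidal. The graded spectrum $\gr\nu X$ is discrete, and we identify it with $X_*$. If $A$ is a connective filtered ring with colimit $E$, then the map from $A$ to the constant filtration on $E$ lifts uniquely to a ring map $A\to\nu E$.

Suppose $H$ is a graded ring spectrum and $P$ is an $H$-module. We write $\Ext^s_H(P,M)$ for the group of homotopy classes of maps $P\to\Sigma^sM$. We say that $\pd_HP\leq n$ if this group is zero for all $s>n$ and all discrete $H$-modules $M$. Finally, $\dim H$ is the supremum of $\pd_HP$ over all discrete $P$.

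\begin{proposition}\label{prop-criterion}
Suppose $E$ is an $S$-algebra and $X\in\cat{D}(E)$. Let $A\to\nu E$ be a map of filtered rings and $\varphi\colon\Phi\to\nu X$ a map of $A$-modules, both equivalences on colimits, and put $H=\gr A$. Assume the following.
\begin{enumerate}
\item $\pd_H\gr\Phi\leq n+1$.
\item For every $E_*$-module $M$, the map
\[
\Ext^{n+1}_{E_*}(X_*,M)\to\Ext^{n+1}_H(\gr\Phi,M)
\]
is zero.
\end{enumerate}
Then $\pdim X\leq n$. The second condition holds if $\gr\varphi$ factors through an $H$-module $P$ with $\pd_HP\leq n$.
\end{proposition}

\begin{proof}
If $f\colon X'\to X''$ is a ghost with fiber $F$, then $\Sigma^{-1}X''\to F\to X'$ is short exact on homotopy. Hence $\nu$ takes it to a cofiber sequence. The boundary map is a map of $\nu E$-modules $\nu X'\to\Sigma\nu(\Sigma^{-1}X'')$ with colimit $\pm f$. It follows that a composite $g\colon X\to Y$ of $n+1$ ghosts is the colimit of a map of $\nu E$-modules
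\[
\widetilde g\colon\nu X\to L=\Sigma^{n+1}\nu(\Sigma^{-n-1}Y).
\]
It suffices to show that $\widetilde g\varphi$ is null.

By the second condition, $\gr(\widetilde g\varphi)$ is null. So by~\eqref{eq-tau}, $\widetilde g\varphi$ lifts to $L'=\Sigma L(-1)$. The module $L'$ is the limit of the tower $L'/\tau^k$, whose layers are $i_*\Sigma^{n+2+k}M_k$ for $k\geq0$, with $M_k$ discrete. The spectrum of $A$-module maps from $\Phi$ to the $k$th layer has
\[
\pi_j=\Ext_H^{n+2+k-j}(\gr\Phi,M_k),
\]
and this is zero for $j\leq k$ by the first condition. Passing to the limit, we see that every map $\Phi\to L'$ is null. The last assertion is immediate from the definition of $\pd_H$.
\end{proof}

Taking $\Phi=\nu X$ gives our basic estimate.

\begin{theorem}\label{thm-bound}
Suppose $A$ is a connective filtered ring with colimit $E$. Then
\[
\gldim E\leq\dim\gr A.
\]
\end{theorem}

When this estimate is not sharp, we can try to choose a better $\Phi$. The following construction changes the associated graded of a filtered module without changing its colimit. Suppose $\Omega$ is a commutative filtered ring, $\Phi$ is an $\Omega$-module, and $q\colon\gr\Phi\to\Psi$ is a map of $\gr\Omega$-modules. The \textbf{modification} of $\Phi$ along $q$ is
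\[
\Phi_q=\Sigma^{-1}\fib(\Phi\to i_*\Psi)(1).
\]

\begin{lemma}\label{lem-modify}
Let $U$ be the fiber of $q$.
\begin{enumerate}
\item There is a cofiber sequence of $\gr\Omega$-modules
\[
\Sigma^{-2}U(1)\to\Psi\to\gr\Phi_q,
\]
natural in the pair $(\Phi,q)$.
\item Suppose $\varphi\colon\Phi\to W$ is a map of $\Omega$-modules that is an equivalence on colimits, and $\gr\varphi$ factors through $q$. Then there is a map $\Phi_q\to W$ that is an equivalence on colimits.
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that the counit $\gr i_*\Psi\to\Psi$ has fiber $\Sigma^2\Psi(-1)$, naturally in the $\gr\Omega$-module $\Psi$. Let $C\tau$ be the cofiber of $\tau$ on the filtered unit. Graded spectra are the same as filtered $C\tau$-modules, and
\[
\gr i_*\Psi=\Psi\otimes_{C\tau}(C\tau\otimes C\tau).
\]
The graded ring $C\tau\otimes C\tau$ lies in weights $0$ and $-1$, and its multiplication map to $C\tau$ is the projection to weight $0$. The fiber of this map lies in a single weight, so the ring acts on it through the projection. The fiber is therefore $\Sigma^2C\tau(-1)$ as a bimodule, which proves the claim.

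Let $F=\fib(\Phi\to i_*\Psi)$. The map $q$ is the composite $\gr\Phi\to\gr i_*\Psi\to\Psi$, so there is a fiber sequence $\gr F\to U\to\Sigma^2\Psi(-1)$. Rotating and twisting gives part~(1).

Since $\colim i_*\Psi=0$, we have $\colim\Phi_q\simeq\colim\Phi$ naturally. By~\eqref{eq-tau}, the modification of $W$ along the identity of $\gr W$ is $W$. A factorization of $\gr\varphi$ through $q$ is a map of pairs $(\Phi,q)\to(W,1)$, and part~(2) follows.
\end{proof}

\section{Connective real $K$-theory}\label{sec-ko}

To use Theorem~\ref{thm-bound} we need a way to compute $\dim H$. Write $\Z$ for $H\Z$ placed in weight $0$. Call a commutative graded ring spectrum $H$ \textbf{connected} if $H^0=H\Z$ and $H^w=0$ for $w<0$. There are then ring maps $\Z\to H\to\Z$, and we put
\[
T_H=\Z\otimes_H\Z.
\]
A graded $\Z$-module is \textbf{perfect} if its total homotopy is finitely generated.

Suppose $P$ is an $H$-module whose weights are bounded below. We say that $P$ \textbf{has cells} in a given set of bidegrees $(h,w)$ if $P\otimes_H\Z$ is represented by a complex of free abelian groups with generators in those bidegrees. When $P\otimes_H\Z$ is perfect, this holds as soon as its mod $p$ homotopy lies in those bidegrees for every prime $p$.

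\begin{lemma}\label{lem-cells}
Suppose $H$ is connected, and $P$ is an $H$-module whose weights are bounded below.
\begin{enumerate}
\item $P$ has an exhaustive increasing filtration with layers $(P\otimes_H\Z)^w\otimes_\Z H$. In particular, $P$ is compact if $P\otimes_H\Z$ is perfect.
\item If $P\otimes_H\Z$ lies in Chow degrees $\geq c$ and the $H$-module $P'$ lies in Chow degrees $<c$, then every map $P\to P'$ is null.
\item If $T_H$ is perfect, then an arbitrary $H$-module $M$ has a finite filtration with layers $M\otimes_\Z T_H^w\otimes_\Z H$. If moreover $\Z$ has cells in degrees $\leq d$, then a discrete $M$ has a finite filtration whose layers are sums of modules $\Sigma^hH(j)$ with $h\leq d+1$. In this case $\dim H\leq d+1$.
\item If $T_H$ is perfect and its part of highest weight is $\Sigma^d\Z(e)$, then
\[
\Hom_H(\Z,H)\simeq\Sigma^{-d}\Z(-e).
\]
\end{enumerate}
The same statements hold with $\Z[1/2]$ in place of $\Z$.
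\end{lemma}

\begin{proof}
If $w$ is the lowest weight of $P$, then $P^w\simeq(P\otimes_H\Z)^w$. The map $P^w\otimes_\Z H\to P$ is an equivalence in weight $w$, and passing to its cofiber deletes the weight $w$ part of $P\otimes_H\Z$. Repeating this proves part~(1). Under the hypotheses of part~(2), the space of maps from each layer to $P'$ is contractible, and so the space of maps from $P$ is too.

For part~(3), apply part~(1) to $H$ as a module over $H\otimes_\Z H$. Its base change to $\Z$ is $T_H$, so the bimodule $H$ has a finite filtration with layers $H\otimes_\Z T_H^w\otimes_\Z H$. Now tensor with $M$. If $M$ is discrete, it has a free resolution of length $1$ over $\Z$, and the remaining claims follow.

For part~(4), let $G=\Hom_H(\Z,H)$. It is a $\Z$-module, and since $H$ is commutative, $H$ acts on it through $\Z$. As $\Z$ is compact over $H$,
\[
G\otimes_\Z T_H\simeq G\otimes_H\Z\simeq\Hom_H(\Z,\Z)\simeq\Hom_\Z(T_H,\Z).
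\]
Since $T_H^0=\Z$, the module $G$ is a retract of the right side, so is perfect. Counting dimensions shows that $G/p$ has one-dimensional homotopy for every $p$. Thus $G$ is a shifted twist of $\Z$, and comparing lowest weights identifies it.
\end{proof}

The filtration we use is the one introduced in~\cite{gikr}:
\[
(\Gamma X)^w=\operatorname{Tot}\tau_{\geq2w}(X\wedge MU^{\wedge\bullet+1}).
\]
The functor $\Gamma$ is lax symmetric monoidal, and $\lim_w(\Gamma X)^w=0$. Suppose $X$ is connective and $MU_*X$ is even. Then $(\Gamma X)^w=X$ for $w\leq0$, by convergence of the Adams--Novikov spectral sequence, and
\[
\pi_h^w\gr\Gamma X=\Ext^{w-h,2w}_{MU_*MU}(MU_*,MU_*X).
\]
The normalized cobar complex in internal degree $2w$ vanishes above cohomological degree $w$. So this group is zero unless $0\leq h\leq w$. Thus $\gr\Gamma X$ is connective and lies in Chow degrees $\leq0$, and by completeness $\Gamma X$ is connective as well. We set
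\[
K=\gr\Gamma ko,\qquad B=\gr\Gamma\tmf.
\]
The evenness hypothesis holds for $ko$ by Wood's equivalence $ko\wedge C\eta\simeq ku$, and for $\tmf$ by~\cite[Section~5]{mathew}. Both $K$ and $B$ are connected.

\begin{proposition}\label{prop-K}
There is a class $\eta\in\pi_0^1K$ with $K/\eta\simeq\gr\Gamma ku=\Z[v]$, where $v$ has degree $1$ and weight $1$. The $K$-module $\Z$ has four cells, in bidegrees
\[
(h,w)=(0,0),\ (1,1),\ (2,1),\ (3,2).
\]
This has the following consequences.
\begin{enumerate}
\item Every discrete $K$-module has a finite filtration whose layers are sums of modules $\Sigma^hK(j)$ with $h\leq4$. In particular, $\dim K\leq4$.
\item If $P$ and $P'$ lie in degrees $\leq0$, then $P\otimes_KP'$ lies in degrees $\leq4$.
\item If $P$ and $P'$ lie in Chow degrees $\leq c$ and $\leq c'$, then $P\otimes_KP'$ lies in Chow degrees $\leq c+c'+2$.
\end{enumerate}
\end{proposition}

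\begin{proof}
Since $ku$ is complex oriented, $\gr\Gamma ku$ has homotopy $\Z[v]$, where $v$ is the Bott class. The Wood sequence $ko\to ku\to\Sigma^2ko$ is short exact on $MU$-homology. It therefore gives a cofiber sequence of $K$-modules $K\to\Z[v]\to\Sigma K(1)$, whose boundary map defines $\eta$. The cofiber of $v\colon\Sigma\Z[v](1)\to\Z[v]$ is $\Z$, and this gives the four cells.

Part~(1) now follows from Lemma~\ref{lem-cells}(3). By the same lemma, $P\otimes_KP'$ has a finite filtration with layers $P\otimes_\Z T_K^w\otimes_\Z P'$. The cells have degree at most $3$ and Chow degree at most $1$, and $\operatorname{Tor}^\Z_1$ adds at most $1$ to each. This proves parts~(2) and~(3).
\end{proof}

\begin{theorem}\label{thm-ko}
We have $\ghdim ko=\gldim ko=4$, and likewise for $ko_{(2)}$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm-bound} and Proposition~\ref{prop-K} give the upper bound. The lower bound is that of~\cite[Section~2]{hl-dim}: the module $H\F_2$ is compact, its endomorphism ring is $\cat{A}(1)$, and $(Sq^2Sq^1)^2$ is a nonzero composite of four ghosts.
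\end{proof}

\section{Topological modular forms}\label{sec-tmf}

We begin with the lower bounds, which again come from cohomology operations.

\begin{proposition}\label{prop-lower}
The module $H\F_2$ is compact over $\tmf$ and over $\tmf_{(2)}$, and has projective dimension at least $10$. The module $H\F_3$ is compact over $\tmf[1/2]$ and over $\tmf_{(3)}$, and has projective dimension at least $8$.
\end{proposition}

\begin{proof}
We have $H^*(\tmf;\F_2)=\cat{A}/\!/\cat{A}(2)$ by~\cite[Theorem~1.1]{mathew}. By the K\"unneth spectral sequence, $\pi_*(H\F_2\wedge_{\tmf}H\F_2)$ is the dual of $\cat{A}(2)$. At $3$, a theorem of Henriques and Hill~\cite[Theorem~2.1]{hill} says that
\[
\pi_*(H\F_3\wedge_{\tmf}H\F_3)=\F_3[\xi_1]/(\xi_1^3)\otimes\Lambda(\tau_0,\tau_1,a_2).
\]
Here $\xi_1,\tau_0,\tau_1$ have their usual dimensions and coproducts, and $a_2$ has dimension $9$ and reduced coproduct $\xi_1\otimes\tau_1-\xi_1^2\otimes\tau_0$. Both Hopf algebras are finite. A connective module over a connective ring spectrum is compact if its base change to $\pi_0$ is perfect, so $H\F_2$ and $H\F_3$ are compact. Their endomorphism rings are the dual Hopf algebras, and every operation of positive dimension is a ghost.

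Let $\mathfrak m$ be the augmentation ideal of $\cat{A}(2)$. The Milnor primitives satisfy
\[
Q_0\in\mathfrak m,\qquad Q_1=[Sq^2,Q_0]\in\mathfrak m^2,\qquad Q_2=[Sq^4,Q_1]\in\mathfrak m^3.
\]
They generate a normal exterior subalgebra, over which $\cat{A}(2)$ is free. The quotient is $\cat{A}(1)$ with dimensions doubled, in which $(Sq^4Sq^2)^2\neq0$. Hence $Q_0Q_1Q_2(Sq^4Sq^2)^2$ is a nonzero element of $\mathfrak m^{10}$.

In the Hopf algebra at $3$, cubes of elements of positive dimension vanish, so the primitives inject into the indecomposables $Q$ by~\cite[Section~4]{milnor-moore}. The reduced coproduct of a decomposable element has symmetric image in $Q\otimes Q$, whereas those of $\tau_1$ and $a_2$ do not. So the primitives lie in dimensions $1$ and $4$, and the dual algebra is generated in those dimensions. It is nonzero in dimension $23$, and a monomial of dimension $23$ in such generators has at least $8$ factors.
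\end{proof}

For the upper bounds we use that the Adams--Novikov Hopf algebroid of $\tmf$ is equivalent to the Weierstrass Hopf algebroid~\cite[Sections~3 and~5]{mathew}. This is $(O,O[s,r,t])$, where $O=\Z[a_1,a_2,a_3,a_4,a_6]$, the weight of $a_i$ is $i$, and $s,r,t$ have weights $1,2,3$. Modulo the ideal generated by the $a_i$, the right unit sends $a_1,a_2,a_3,a_4,a_6$ to
\begin{equation}\label{eq-five}
2s,\qquad 3r-s^2,\qquad 2t,\qquad 3r^2-2st,\qquad r^3-t^2.
\end{equation}

\begin{proposition}\label{prop-B}
The $\Z$-module $T_B$ is perfect, and its part of highest weight is $\Sigma^{12}\Z(10)$. The $B$-module $\Z$ has cells in weights $\leq10$ and Chow degrees $0$, $1$ and $2$.
\end{proposition}

\begin{proof}
Commutative graded ring spectra that lie in Chow degree $0$ are the same as ordinary commutative graded rings. In these terms, $B$ is the totalization of the cobar construction on the Weierstrass Hopf algebroid. For a comodule $M$, let $\mathbf{R}M$ be the totalization of its cobar construction. The natural map $O\otimes_B\mathbf{R}M\to M$ is an equivalence for $M=O$. The comodule $O[s,r,t]$ is filtered by the $O$-submodules generated in weights $\leq w$. This filtration is finite in each weight, and its layers are finite sums of shifts of $O$. So the map is an equivalence for $M=O[s,r,t]$ too, which means that $O\otimes_BO\simeq O[s,r,t]$. Therefore
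\[
T_B\simeq\Z\otimes_OO[s,r,t]\otimes_O\Z.
\]
This is the Koszul complex of the elements~\eqref{eq-five} of $\Z[s,r,t]$, and its homological degree is the Chow degree. It is perfect in each weight.

Now reduce modulo $p$. Three of the five elements form a regular sequence, and the other two lie in the ideal that it generates. The three have weights $2,4,6$ if $p=2$, weights $1,3,6$ if $p=3$, and weights $1,2,3$ if $p\geq5$. Additively, the homotopy of $T_B/p$ is therefore
\[
\F_2[s,t]/(s^4,t^2)\otimes\Lambda(x_1,x_3),\qquad
\F_3[r]/(r^3)\otimes\Lambda(x_2,x_4),\qquad
\Lambda_{\F_p}(x_4,x_6)
\]
in the three cases, where $x_i$ has weight $i$ and Chow degree $1$. In every case the highest weight is $10$, and it contains a single class, of Chow degree $2$. The proposition follows.
\end{proof}

By Lemma~\ref{lem-cells}(3) and Theorem~\ref{thm-bound}, this already gives $\gldim\tmf\leq13$. Away from $2$ we can do better by stretching the filtration.

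\begin{theorem}\label{thm-odd}
We have $\ghdim\tmf[1/2]=\gldim\tmf[1/2]=8$, and likewise for $\tmf_{(3)}$.
\end{theorem}

\begin{proof}
After $2$ is inverted, completing the square shows that the Weierstrass Hopf algebroid is equivalent to the one with generators $a_2,a_4,a_6$ and $r$. So $B[1/2]$ lies in even weights. In weight $2k$ the normalized cobar complex vanishes above cohomological degree $k$, so $B[1/2]^{2k}$ lies in stems $\geq3k$.

For $m\geq1$, define $\delta_m$ on filtered spectra by $(\delta_mX)^w=X^{\lceil w/m\rceil}$. This is left Kan extension along multiplication by $m$, so it is fully faithful and symmetric monoidal. On associated graded objects it multiplies weights by $m$ and preserves stems. Since $B[1/2]$ lies in even weights, $(\Gamma\tmf)[1/2]=\delta_2A_0$ for a commutative filtered ring $A_0$. Put $A=\delta_3A_0$. Its colimit is $\tmf[1/2]$, and it is connective by the bound on stems.

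A cell of $\Z[1/2]$ over $B[1/2]$ with weight $2k$ and Chow degree $c$ has stem $4k+c$. Over $\gr A$ it has weight $3k$, and so degree $k+c$. By Proposition~\ref{prop-B}, this is at most $5+2=7$. Hence $\dim\gr A\leq8$, and we conclude by Theorem~\ref{thm-bound} and Proposition~\ref{prop-lower}.
\end{proof}

\section{Comparison of $\tmf$ with $ko$}\label{sec-ten}

We now lower the integral bound from $13$ to $10$. Evaluation at the cusp gives a map of commutative $S$-algebras $\tmf\to ko$, which takes a modular form to the constant term of its $q$-expansion~\cite{hill-lawson}. We need two facts about it, both clear from the homotopy of $\tmf$ in low stems~\cite{bauer}. It is an isomorphism on $\pi_n$ for $n\leq2$, as both sides agree with the sphere there. And the class $c_4\in\pi_8\tmf$ maps to a generator of $\pi_8ku$.

We obtain a map $B\to K$, which is an equivalence in weights $\leq1$ by the first fact and the vanishing of $\pi_3ko$. Put $D=K\otimes_B\Z$.

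\begin{lemma}\label{lem-duality}
The $B$-module $K$ is compact, and $\Hom_B(K,B)\simeq\Sigma^{-9}K(-8)$ as a $K$-module. Furthermore,
\[
D\simeq\Z\oplus(D^2\oplus\dotsb\oplus D^6)\oplus\Sigma^9\Z(8),
\]
and $K$ has cells in Chow degrees $0$ and $1$. The map $B\to K$ is an isomorphism on homotopy in degree $0$.
\end{lemma}

\begin{proof}
Since $B\to K$ is an equivalence in weights $\leq1$, we have $D^0=\Z$ and $D^1=0$, and the class $\eta$ lifts to $B$. The natural map $\tau_{\geq8}\tmf\to(\Gamma\tmf)^4$ carries $c_4$ to a class of weight $4$ in $B$, whose image in $\Z[v]$ is $\pm v^4$. Both classes map to zero in $\Z$. Hence $D$ is a retract of
\[
K/(\eta,c_4)\otimes_B\Z\simeq\Z[v]/v^4\otimes_B\Z.
\]
The right side is built from the four modules $\Sigma^jT_B(j)$ with $0\leq j\leq3$. By Proposition~\ref{prop-B}, $D$ is perfect and lies in Chow degrees $\geq0$. In particular, $K$ is compact.

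Let $\omega=\Hom_B(K,B)$; its weights are bounded below. Since $\Z$ is compact over $K$,
\[
\Hom_K(\Z,K)\otimes_K\omega\simeq\Hom_K(\Z,\omega)\simeq\Hom_B(\Z,B).
\]
By Lemma~\ref{lem-cells}(4), this reads $\Sigma^{-3}(\Z\otimes_K\omega)(-2)\simeq\Sigma^{-12}\Z(-10)$. So $\omega\simeq\Sigma^{-9}K(-8)$ by Lemma~\ref{lem-cells}(1).

Tensoring with $\Z$ over $B$ gives $\Hom_\Z(D,\Z)\simeq\Sigma^{-9}D(-8)$. Thus $D^8=\Sigma^9\Z(8)$, and $D^w=0$ for $w=7$ and for $w>8$. The homotopy of $D/p$ is symmetric under $(h,w)\mapsto(9-h,8-w)$, which takes Chow degree $c$ to $1-c$. So only Chow degrees $0$ and $1$ occur. Finally, the cofiber of $B\to K$ has cells in weights $\geq2$, hence in degrees $\geq2$. This gives the last assertion.
\end{proof}

Let $C=K\otimes_BK$, a connected and connective graded ring. We think of a $C$-module as a $K$-bimodule, and make $K$ a $C$-module by multiplication. Put
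\[
I=\fib(C\to K),\qquad N=\Sigma^{-2}I(1).
\]
Duality lets us remove the top cell of $N$ in a way that respects both actions of $K$.

\begin{lemma}\label{lem-top}
\begin{enumerate}
\item The module $K\otimes_C\Z$ lies in Chow degrees $\geq0$, and $N\otimes_C\Z$ lies in Chow degrees $\geq-3$.
\item There is a cofiber sequence of $C$-modules
\[
\Sigma^7K(9)\to N\to\ov N
\]
such that, as a right $K$-module, $\ov N$ has finitely many cells, all of degree between $0$ and $5$ and of Chow degree $\leq-2$.
\end{enumerate}
In particular, $N$ and $\ov N$ are connective, and $\tau_{\leq0}N\simeq\tau_{\leq0}\ov N$.
\end{lemma}

\begin{proof}
We have $C\otimes_K\Z=D$, so $K\otimes_CD=\Z$ and $K\otimes_C\Z=\Z\otimes_D\Z$. The bar filtration of $\Z\otimes_D\Z$ has layers $\Sigma^j(D^{>0})^{\otimes j}$, which lie in Chow degrees $\geq j$. Hence both $K\otimes_C\Z$ and $I\otimes_C\Z=\fib(\Z\to\Z\otimes_D\Z)$ lie in Chow degrees $\geq0$. This proves part~(1).

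Lemma~\ref{lem-duality} gives equivalences of $C$-modules
\[
\Hom_B(K,K)\simeq\Hom_B(K,B)\otimes_BK\simeq\Sigma^{-9}C(-8).
\]
The adjoint of multiplication is a $C$-module map $K\to\Hom_B(K,K)$, and evaluation at $1$ splits it as a map of right $K$-modules. We obtain a $C$-module map $z\colon\Sigma^9K(8)\to C$ for which $z\otimes_K\Z$ is a split monomorphism $\Sigma^9\Z(8)\to D$. It is therefore an equivalence onto $D^8$.

The composite $\Sigma^9K(8)\to C\to K$ is null by Lemma~\ref{lem-cells}(2). Indeed, the base change of its domain to $\Z$ lies in Chow degrees $\geq1$, while $K$ lies in Chow degrees $\leq0$. So $z$ lifts to $I$, giving a map $\Sigma^7K(9)\to N$. Its cofiber satisfies
\[
\ov N\otimes_K\Z\simeq\Sigma^{-2}(D^2\oplus\dotsb\oplus D^6)(1).
\]
As $D^w$ has generators in degrees $w$ and $w+1$, part~(2) follows.
\end{proof}

We next choose the filtered ring to which Proposition~\ref{prop-criterion} will be applied. Let $W=\nu\tmf$, and form the pullback of commutative $\Gamma\tmf$-algebras
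\[
V=W\times_{\nu ko}\Gamma ko.
\]
The map $V\to W$ is an equivalence on colimits, and
\[
\ov V=\gr V=\tmf_*\times_{ko_*}K.
\]
The rings $\tmf_*$ and $ko_*$ are discrete, and $B\to K$ is a map of connective rings that is an isomorphism in degree $0$. So there is a unique $B$-algebra map from $K$ to each of them. This gives a $B$-algebra section of $\ov V\to K$, and a splitting of $K$-modules
\[
\ov V\simeq K\oplus J,\qquad J=\fib(\tmf_*\to ko_*).
\]
The module $J$ lies in degrees $\leq0$ and weights $\geq3$, and hence in Chow degrees $\leq-3$.

Let $\Omega=V\otimes_{\Gamma\tmf}V$. Then $\gr\Omega=\ov V\otimes_B\ov V$ is a $C$-algebra. For a $C$-module $P$ we write $P^+=\ov V\otimes_KP\otimes_K\ov V$ for the induced $\gr\Omega$-module. There is a natural splitting of $C$-modules
\begin{equation}\label{eq-split}
P^+\simeq P\oplus(J\otimes_KP)\oplus(P\otimes_KJ)\oplus(J\otimes_KP\otimes_KJ).
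\end{equation}

For a $\gr\Omega$-module $\Psi$, write $\am\Psi\leq n$ if $\pd_{\ov V}(M\otimes_{\ov V}\Psi)\leq n$ for every discrete $\ov V$-module $M$. Since $M\otimes_{\ov V}P^+$ is induced from the right $K$-module $M\otimes_KP$, Proposition~\ref{prop-K}(1) gives $\am P^+\leq4+\pd_KP$, where $P$ is regarded as a right $K$-module. In particular,
\begin{equation}\label{eq-amp}
\am K^+\leq4,\qquad\am\ov N^+\leq9,\qquad\am P^+\leq8\ \text{ if $P$ is discrete.}
\end{equation}

\begin{proposition}\label{prop-diagonal}
There is a map of $\Omega$-modules $\varphi_2\colon\Phi_2\to W$ with the following properties.
\begin{enumerate}
\item It is an equivalence on colimits.
\item We have $\am\gr\Phi_2\leq11$.
\item The map $\gr\varphi_2$ factors through a module $\Psi$ with $\am\Psi\leq9$.
\end{enumerate}
\end{proposition}

\begin{proof}
We modify the multiplication map $\varphi_0\colon\Omega\to V\to W$ twice. This map is an equivalence on colimits, and $\gr\varphi_0$ factors through
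\[
q_0\colon\gr\Omega=C^+\to K^+=\ov V\otimes_K\ov V,
\]
whose fiber is $I^+$. Let $\Phi_1$ be the modification of $\Omega$ along $q_0$. Lemma~\ref{lem-modify} gives a map $\varphi_1\colon\Phi_1\to W$ that is an equivalence on colimits, and a cofiber sequence
\[
N^+\xrightarrow{\alpha}K^+\to\gr\Phi_1.
\]

We first analyze $\alpha$. It is adjoint to a map of $C$-modules
\[
N\to K^+\simeq K\oplus J\oplus J\oplus(J\otimes_KJ).
\]
The ring map $\Omega\to V\to\Gamma ko$ and the projection $K^+\to K$ form a map of pairs $(\Omega,q_0)\to(\Gamma ko,1)$. So the component in $K$ is null, by the naturality in Lemma~\ref{lem-modify}(1). By Proposition~\ref{prop-K}(3), $J\otimes_KJ$ lies in Chow degrees $\leq-4$. So the component in $J\otimes_KJ$ is null, by Lemmas~\ref{lem-cells}(2) and~\ref{lem-top}(1). The other two components factor through the discrete module $N_0=\tau_{\leq0}N$, because $J$ lies in degrees $\leq0$. Thus $\alpha$ is a composite
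\[
N^+\to\ov N^+\to N_0^+\to K^+.
\]

Let $K_0=\tau_{\leq0}K$, and define
\[
\Psi_1=\cof(\ov N^+\to K^+),\quad
\Psi_2=\cof(N_0^+\to K^+),\quad
\Psi_3=\cof(N_0^+\to K_0^+).
\]
By~\eqref{eq-amp}, $\am\Psi_1\leq10$ and $\am\Psi_3\leq9$. There are maps
\begin{equation}\label{eq-chain}
\gr\Phi_1\xrightarrow{q_1}\Psi_1\to\Psi_2\to\Psi_3,
\end{equation}
with fibers $(\Sigma^8K(9))^+$, $(\Sigma\tau_{\geq1}\ov N)^+$ and $(\tau_{\geq1}K)^+$. Now $\gr W$ is discrete, so every map $P^+\to\gr W$ is null when $P$ lies in degrees $\geq1$. Hence any map from a term of~\eqref{eq-chain} to $\gr W$ extends to $\Psi_3$.

In particular, $\gr\varphi_1$ factors through $q_1$. Let $\Phi_2$ be the modification of $\Phi_1$ along $q_1$. We obtain a map $\varphi_2\colon\Phi_2\to W$ that is an equivalence on colimits, and a cofiber sequence
\[
(\Sigma^6K(10))^+\xrightarrow{\gamma}\Psi_1\to\gr\Phi_2.
\]
So $\am\gr\Phi_2\leq\max(10,7+4)=11$. This proves parts~(1) and~(2).

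We claim that $\gamma$ becomes null in $\Psi_3$. It suffices to prove this for the adjoint $C$-module map $G\to\Psi_1$, where $G=\Sigma^6K(10)$. Note that $G$ lies in degrees $\geq6$, and $G\otimes_C\Z$ lies in Chow degrees $\geq-4$. Consider the composite
\begin{equation}\label{eq-obstruction}
G\to\Psi_1\to\Sigma\ov N^+\to\Sigma N_0^+.
\end{equation}
The last map respects the splitting~\eqref{eq-split}. The first three summands of $\Sigma N_0^+$ lie in degrees $\leq5$ by Proposition~\ref{prop-K}(2), so the corresponding components of~\eqref{eq-obstruction} are null. The fourth component factors through $\Sigma(J\otimes_K\ov N\otimes_KJ)$. By Lemma~\ref{lem-top}(2), $\ov N\otimes_KJ$ lies in Chow degrees $\leq-5$. By Proposition~\ref{prop-K}(3), $\Sigma(J\otimes_K\ov N\otimes_KJ)$ then lies in Chow degrees at most
\[
1+(-3)+(-5)+2=-5.
\]
So the fourth component is null too, by Lemma~\ref{lem-cells}(2).

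Since~\eqref{eq-obstruction} is null, the map $G\to\Psi_2$ lifts to $K^+$. The summands $J$, $J$ and $J\otimes_KJ$ of $K^+$ lie in degrees $\leq4$, so the lift factors through the summand $K$. The composite $G\to K\to K_0$ is null. Thus the lift becomes null in $K_0^+$, which proves the claim.

By the claim, $\Psi_1\to\Psi_3$ extends to a map $e\colon\gr\Phi_2\to\Psi_3$. As noted above, the restriction of $\gr\varphi_2$ to $\Psi_1$ extends to a map $u\colon\Psi_3\to\gr W$. The difference $\gr\varphi_2-ue$ vanishes on $\Psi_1$, so it factors through a map $(\Sigma^7K(10))^+\to\gr W$, which is necessarily null. Hence $\gr\varphi_2=ue$, and we can take $\Psi=\Psi_3$.
\end{proof}

\begin{theorem}\label{thm-tmf}
We have $\ghdim\tmf=\gldim\tmf=10$, and likewise for $\tmf_{(2)}$.
\end{theorem}

\begin{proof}
Let $X$ be a $\tmf$-module, and consider the map of $V$-modules
\[
\varphi\colon\Phi=\nu X\otimes_V\Phi_2\to\nu X\otimes_VW\to\nu X.
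\]
It is an equivalence on colimits. By Proposition~\ref{prop-diagonal}, the module $\gr\Phi=X_*\otimes_{\ov V}\gr\Phi_2$ has $\pd_{\ov V}\leq11$, and $\gr\varphi$ factors through $X_*\otimes_{\ov V}\Psi$, which has $\pd_{\ov V}\leq9$. Proposition~\ref{prop-criterion}, with $A=V$, gives $\pdim X\leq10$. The lower bound is Proposition~\ref{prop-lower}.
\end{proof}

\section{Periodic real $K$-theory}\label{sec-KO}

Write $KU=KO\wedge C\eta$ and $KSC=KO\wedge C(\eta^2)$. The bound $\gldim KO\leq3$ of~\cite{hl-dim} comes from Bousfield's work~\cite{bousfield}, which presents every $KO$-module as the cofiber of a map between sums of suspensions of $KO$, $KU$ and $KSC$. We will show that $KSC$ can be avoided, and that this saves one layer.

For $X\in\cat{D}(KO)$, let $M_nX=\pi_n(KU\wedge_{KO}X)$. This is a module over $\Z[\beta^{\pm1}]$, where $\beta$ is the Bott element. Complex conjugation gives an involution $\psi$ with $\psi\beta=-\beta\psi$. The functor $M_*$ detects equivalences, since $\eta^3=0$ in $KO_*$. Call a module \textbf{complex} if it is a sum of copies of $KU$ and $\Sigma KU$.

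We will use the equivalence $KU\wedge_{KO}KU\simeq KU\times KU$, whose components are multiplication and multiplication twisted by $\psi$; see~\cite[Proposition~5.3.1]{rognes}. It shows that $M_0KU$ is free of rank one over the group ring $\Z[C_2]$ of $\psi$, and that $M_1KU=0$. By the self-duality of $C\eta$, the functor $M_0$ is represented by $KU$. The universal element generates $M_0KU$ over $\Z[C_2]$. Indeed, some self-map of $KU$ carries it to a generator, and such a map is surjective, hence bijective, on $M_0KU$.

\begin{proposition}\label{prop-KO}
Every $X\in\cat{D}(KO)$ lies in an exact triangle
\[
F\oplus Q\to F'\oplus Q'\to X\to\Sigma(F\oplus Q)
\]
in which $F$ and $F'$ are free and $Q$ and $Q'$ are complex.
\end{proposition}

\begin{proof}
Consider the exact couple
\[
\pi_{n-1}X\xrightarrow{\eta}\pi_nX\xrightarrow{c}M_nX\xrightarrow{\partial}\pi_{n-2}X.
\]
Up to sign, $\partial$ is multiplication by $\beta^{-1}$ followed by realification, so $c\partial=\pm(1+\psi)\beta^{-1}$. The terms of the derived couple are therefore $\eta X_*$ and
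\[
h_*X=\ker(1-\psi)/\im(1+\psi).
\]
The latter is a module over the graded field $\F_2[\beta^{\pm2}]$. The two Tate cohomology groups of $C_2$ with coefficients in $M_nX$ are $h_nX$ and $h_{n+2}X$.

Let $b_*X\subseteq h_*X$ be the image under $c$ of $\ker\eta^2\subseteq X_*$. The kernel of $X_*\to h_*X$ is $\ker\eta+\im\eta$. So
\[
b_*X\cong\ker\eta^2/(\ker\eta+\im\eta),
\]
and multiplication by $\eta$ identifies this with the homology of the square-zero operator $\eta$ on $\eta X_*$. It follows that a map which is an isomorphism on $b_*$ and on $\eta^2\pi_*$ is an isomorphism on $\eta\pi_*$. By the derived couple, it is then an isomorphism on $h_*$.

We compute these invariants for the three basic modules. Both vanish for $KU$. For $KO$ we have $b_*=0$, and $\eta^2KO_*$ is free on $\eta^2$ over the graded field generated by the real Bott element. The groups $\pi_nKSC$ are $\Z,\Z/2,0,\Z$ for $n\equiv0,1,2,3\pmod4$, and $\eta$ maps $\pi_{4k}$ onto $\pi_{4k+1}$. So $\eta^2KSC_*=0$, and $b_*KSC$ is $\F_2$ in dimensions divisible by $4$ and zero otherwise. Since $M_{4k}KSC=\Z$, we have $b_{4k}KSC=h_{4k}KSC$. Thus $b_*KSC$ is a free $\F_2[\beta^{\pm2}]$-module on the class of the bottom cell.

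Every $x\in\pi_nX$ with $\eta^2x=0$ extends to a map $\Sigma^nKSC\to X$. Hence $b_*X$ is an $\F_2[\beta^{\pm2}]$-submodule of $h_*X$. Choosing homogeneous bases of $b_*X$ and $\eta^2X_*$, we get a map to $X$ from a sum of suspensions of $KSC$ and $KO$ that is an isomorphism on $b_*$ and $\eta^2\pi_*$. Adding a complex module, we get a map $P\to X$ that is an isomorphism on $h_*$ and is onto on $M_*$.

Let $Q$ be its fiber. Each $M_nQ$ is a subgroup of $M_nP$, so is free abelian, and it has no Tate cohomology. It is therefore projective over $\Z[C_2]$ by~\cite[Section~VI.8]{brown}. After adding to $P$ a large complex module that maps trivially to $X$, we may assume by the Eilenberg swindle that $M_0Q$ and $M_1Q$ are free over $\Z[C_2]$. A choice of bases gives a map from a complex module to $Q$ that is an isomorphism on $M_*$. So $Q$ is complex.

It remains to remove $KSC$ from $P$. The octahedral axiom gives a map $\Sigma C\eta\to C(\eta^2)$ of degree one on the top cell. Together with the bottom cell it gives a cofiber sequence
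\[
S^1\to S^0\vee\Sigma C\eta\to C(\eta^2),
\]
which is short exact on $KU$-homology. Using this on each $KSC$ summand, we obtain a map $F'\oplus Q'\to P$ that is onto on $M_*$, where $F'$ is free, $Q'$ is complex, and the fiber $F$ is free. Since $Q$ is complex, $Q\to P$ lifts to $F'\oplus Q'$. The fiber of $F'\oplus Q'\to X$ is an extension of $Q$ by $F$, and this lift splits it.
\end{proof}

\begin{theorem}\label{thm-KO}
We have $\ghdim KO=\gldim KO=2$, and likewise for $KO_{(2)}$.
\end{theorem}

\begin{proof}
A complex module $Q$ lies in a cofiber sequence $Q_b\to Q\to Q_t$, where $Q_b$ and $Q_t$ are the free modules on its bottom and top cells. The generators of $Q_b$ lie in dimensions $0$ and $1$, and $Q_b\to Q$ is onto on $\pi_0$ and $\pi_1$.

Present $X$ as in Proposition~\ref{prop-KO}, and let $X'$ be the cofiber of $F'\oplus Q'_b\to X$. Then $X'$ is also the cofiber of $F\oplus Q\to Q'_t$. The restriction of this map to $Q_b$ is null, since $Q'\to Q'_t$ is zero on $\pi_0$ and $\pi_1$. So there is a cofiber sequence
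\[
Q'_t\oplus\Sigma Q_b\to X'\to\Sigma(F\oplus Q_t).
\]
Thus $X$ is built from three free layers, and $\pdim X\leq2$.

The inequality $\gldim KO\geq2$ is in~\cite{hl-dim}; we give a compact example. On $KU\wedge S/2$, both $1-\psi$ and the Bockstein are ghosts. After applying $KU\wedge_{KO}(-)$, the module becomes two copies of $KU/2$, which $\psi$ interchanges. The composite of the two ghosts then has the Bockstein of $KU/2$ as a component, so it is nonzero.
\end{proof}

\section{Noetherian $S$-algebras}\label{sec-noeth}

We now use Proposition~\ref{prop-criterion} to separate ghost dimension from global dimension. The idea is to make the longest composite of ghosts equal to a natural extension class that vanishes on finitely generated modules but not on all modules.

Let $R=\F_2[x]_{(x)}$, and let $\theta$ be the derivation $x\,d/dx$. Let $\Theta$ be the $R$-bimodule that is free as a right module on $\epsilon$ and $\epsilon'$, with
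\[
r\epsilon=\epsilon r,\qquad r\epsilon'=\epsilon'r+\epsilon\theta(r).
\]
There is an exact sequence of bimodules $0\to R\xrightarrow{\epsilon}\Theta\to R\to0$.

\begin{lemma}\label{lem-connection}
The map $L\to L\otimes_R\Theta$ is a split monomorphism for every finitely generated $R$-module $L$, but not for every $R$-module $L$.
\end{lemma}

\begin{proof}
A section of $L\otimes_R\Theta\to L$ has the form $m\mapsto m\otimes\epsilon'+\nabla(m)\otimes\epsilon$, where $\nabla\colon L\to L$ is additive and
\[
\nabla(mr)=\nabla(m)r+m\theta(r).
\]
A finitely generated module is a sum of modules $R$ and $R/x^n$, and on each of these we can take $\nabla=\theta$.

For the second claim we use a rank two module of the kind first considered by Pontryagin. Let $k=\F_2(x)$. Choose $a,b\in\F_2[[x]]$ algebraically independent over $k$, and put $u=a^2+xb^2$. Then $u$ and $\theta u=xb^2$ are algebraically independent over $k$. Let
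\[
L=\F_2[[x]]\cap(k+ku),
\]
and suppose that $\nabla$ exists on $L$. The map $\nabla-\theta\colon L\to\F_2[[x]]$ is $R$-linear. Since $L=R+x^nL$ for every $n$, it is multiplication by $g=\nabla(1)\in L$. But then $\theta u=\nabla(u)-gu$ lies in $k[u]$, which is a contradiction.
\end{proof}

Let $R^6$ be the product ring, with idempotents $e_1,\dotsc,e_6$. Call a pair $(i,j)$ \textbf{special} if $i\in\{1,2\}$ and $j\in\{5,6\}$. We define a graded $R^6$-bimodule $Y$, using ordinary homological degrees in the rest of this section. For $i<j$, the bimodule $e_iYe_j$ contains a copy $Ra_{ij}$ of $R$ in degree $j-i-1$. If $(i,j)$ is special, it also contains a copy $\{y_{ij}\mid y\in\Theta\}$ of $\Theta$ in degree $j-i-2$. There are no other summands.

Let $E$ be the tensor algebra of $Y$ over $R^6$, with differential
\begin{gather*}
da_{ij}=\epsilon_{ij}+\sum_{i<l<j}a_{il}a_{lj},\\
dy_{25}=0,\quad dy_{15}=a_{12}y_{25},\quad dy_{26}=y_{25}a_{56},\quad dy_{16}=a_{12}y_{26}+y_{15}a_{56}.
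\end{gather*}
Here $\epsilon_{ij}$ is omitted if $(i,j)$ is not special. These formulas define a bimodule map because $\epsilon$ commutes with $R$. To see that $d^2=0$, note that the cubic terms of $d^2a_{ij}$ cancel in pairs, the terms involving $\epsilon$ cancel against $d\epsilon_{ij}$, and $d^2y_{16}=2a_{12}y_{25}a_{56}=0$.

We regard the differential graded algebra $E$ as an $S$-algebra. It is finitely generated and free over $R$ on each side, so $E_*$ is left and right Noetherian. The ring $\Lambda=\pi_0E$ is $R^6\oplus\bigoplus_iRa_{i,i+1}$, with all products of two $a$'s equal to zero.

\begin{theorem}\label{thm-noeth}
For this $S$-algebra $E$, we have $\ghdim E=4$ and $\gldim E=5$.
\end{theorem}

\begin{proof}
Let $M$ be a $\Lambda$-module, and put $M_i=Me_i$. The kernel of multiplication $E\otimes_{R^6}E\to E$ is $E\otimes_{R^6}Y\otimes_{R^6}E$. Hence the derived tensor product $M\otimes_E\Lambda$ is the complex
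\[
\Pi(M)=\operatorname{cone}\bigl(M\otimes_{R^6}Y\otimes_{R^6}\Lambda\to M\otimes_{R^6}\Lambda\bigr),
\]
and $\RHom_E(M,M')=\RHom_\Lambda(\Pi(M),M')$ for every $\Lambda$-module $M'$. Let $[R\to\Theta]$ denote the complex in degrees $0$ and $-1$ with differential $\epsilon$; it is quasi-isomorphic to $\Sigma^{-1}R$. Then $\Pi(M)$ has one summand for each pair $i\leq j$, namely
\[
\Sigma^{j-i}M_i\otimes_R[R\to\Theta]\otimes_Re_j\Lambda
\qquad\text{or}\qquad
\Sigma^{j-i}M_i\otimes_Re_j\Lambda,
\]
according as $(i,j)$ is special or not. The rest of the differential takes the summand $(i,j)$ to the summands $(i+1,j)$ and $(i,j-1)$, by multiplication by $a_{i,i+1}$ and $a_{j-1,j}$.

The summands that are not special form a subcomplex $\Pi'$. They have $j-i\leq3$ and $R$ is hereditary, so $\pd_\Lambda\Pi'\leq4$. The quotient is
\[
\Pi(M)/\Pi'=\Sigma^3U\otimes_R[R\to\Theta]\otimes_RU',
\]
where $U=[M_1\to M_2]$ and $U'=[e_6\Lambda\to e_5\Lambda]$ lie in degrees $1$ and $0$. This quotient is equivalent to $\Sigma^2U\otimes_RU'$, so it has $\pd_\Lambda\leq5$. Thus $\Ext^s_E(M,M')=0$ for $s>5$.

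Give $E$ the trivial filtration $A$, with $A^w=E$ for $w\leq0$ and $A^w=0$ for $w>0$. Then $\gr A$ is $E$ placed in weight $0$, and its discrete modules are sequences of $\Lambda$-modules. We have shown that $\dim\gr A\leq5$, so $\gldim E\leq5$ by Theorem~\ref{thm-bound}.

Let $\Pi_0(M)$ be the quotient of $\Pi(M)$ by the terms involving $\Theta$. The augmentation $\Pi(M)\to M$ factors through $\Pi_0(M)$, which also contains $\Pi'$. Suppose that $M$ is finitely generated over $R$. Then $U$ is equivalent to a sum of shifts of finitely generated $R$-modules. By Lemma~\ref{lem-connection}, the projection $U\otimes_R[R\to\Theta]\to U$ is null in $\cat{D}(R)$. Hence
\[
\Pi(M)/\Pi'\to\Pi_0(M)/\Pi'
\]
is null in $\cat{D}(\Lambda)$. Every map $\Pi_0(M)\to\Sigma^5M'$ vanishes on $\Pi'$, so factors through $\Pi_0(M)/\Pi'$, and therefore vanishes on $\Pi(M)$. This shows that
\[
\Ext^5_\Lambda(M,M')\to\Ext^5_E(M,M')
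\]
is zero. If $X$ is a compact $E$-module, each $\pi_wX$ is finitely generated over $R$. Since $\gr A\to\gr\nu E$ factors through $\Lambda$, Proposition~\ref{prop-criterion} applies with $\Phi=\nu X$ and $n=4$. So $\ghdim E\leq4$.

For the lower bounds, write $L\langle i\rangle$ for an $R$-module $L$ regarded as a $\Lambda$-module on which $e_i$ acts as the identity. Splicing the exact sequences
\[
0\to L\langle i+1\rangle\to L\otimes_Re_i\Lambda\to L\langle i\rangle\to0
\]
gives the complex $\Pi_0(L\langle1\rangle)$. Their boundary maps are ghosts in $\cat{D}(E)$, and we let $g_j\colon L\langle1\rangle\to\Sigma^{j-1}L\langle j\rangle$ be the composite of the first $j-1$ of them. Only the summand $(1,j)$ of $\Pi(L\langle1\rangle)$ contributes to $\RHom_E(L\langle1\rangle,L\langle j\rangle)$, and $g_j$ is given by the projection of that summand to $\Sigma^{j-1}L\langle j\rangle$.

For $j=6$, this identifies $g_6$ with the projection $L\otimes_R[R\to\Theta]\to L$ in $\cat{D}(R)$. That map is null only if $L\to L\otimes_R\Theta$ splits. By Lemma~\ref{lem-connection}, it is nonzero for some $L$, and so $\gldim E\geq5$.

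For $j=4$, we get $\RHom_E(L\langle1\rangle,L\langle4\rangle)=\Sigma^{-3}\RHom_R(L,L)$, with $g_4$ corresponding to the identity. Take $L=R/x$. Following $g_4$ by the nonzero class of $\Ext^1_R(L,L)$ gives a nonzero composite of four ghosts. The module $L\langle1\rangle$ is compact, since the bimodule resolution of $E$ builds it from finitely many shifts of the modules $R/x\otimes_Re_jE$. So $\ghdim E\geq4$.
\end{proof}

We close by collecting Theorems~\ref{thm-ko}, \ref{thm-odd}, \ref{thm-tmf}, \ref{thm-KO} and~\ref{thm-noeth} in one statement. At the primes not listed, the homotopy rings are regular and the dimensions are given by~\cite[Section~2]{hl-dim}.

\begin{theorem}\label{thm-summary}
For each of the following $S$-algebras, the ghost dimension and the global dimension both have the value shown.
\[
\begin{array}{c|c|c|c}
KO,\ KO_{(2)} & ko,\ ko_{(2)} & \tmf[1/2],\ \tmf_{(3)} & \tmf,\ \tmf_{(2)}\\
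\hline
2&4&8&10
\end{array}
\]
On the other hand, there is an $S$-algebra $E$ with $E_*$ left and right Noetherian and $\ghdim E<\gldim E<\infty$.
\end{theorem}

\end{document}
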